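\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\X}{\mathfrak X}
\newcommand{\bX}{\bar{\mathfrak X}}
\newcommand{\D}{\mathfrak D}
\newcommand{\bD}{\bar{\mathfrak D}}
\newcommand{\sP}{\mathscr P}
\newcommand{\bP}{\bar{\mathscr P}}
\newcommand{\btau}{{\boldsymbol\tau}}
\newcommand{\din}{\delta^{\mathrm{in}}}
\newcommand{\dout}{\delta^{\mathrm{out}}}
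\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Intrinsic and toric degeneration mirrors of K3 surfaces]
{A short proof that the intrinsic and toric degeneration mirrors of K3 surfaces agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goncharov proved that the Gross--Siebert mirror to a divisorial toric degeneration of K3 surfaces with smooth generic fibre is a basechange of the intrinsic mirror to any admissible resolution. We give a shorter proof. The technical heart of the original argument is a finiteness theorem for the canonical scattering diagram. We replace it by a uniqueness argument in which one of the two diagrams is allowed to be infinite.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Gross--Siebert program offers two ways to build the mirror to a maximal degeneration of K3 surfaces. Goncharov \cite{Go} showed that they agree. The purpose of this paper is to give a simpler proof of his theorem.

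\medskip
\noindent\textbf{Toric degeneration mirrors.}
Let $\bX\to\mathcal S$ be a toric degeneration of K3 surfaces with a relatively ample divisor $A$. Its dual intersection complex $\bar B$ is an integral affine sphere, with a singular point of some index $r_\rho\ge0$ on each edge $\rho$. Starting from the functions $(1+w)^{r_\rho}$ on the edges, the algorithm of \cite{GS1} leads to a consistent scattering diagram $\bD$, and so to a mirror family over $\kk[[t]]$.

\medskip
\noindent\textbf{Intrinsic mirrors.}
The construction of \cite{GS3,GS4} needs a log smooth degeneration, so it is applied to a resolution $\pi\colon\X\to\bX$. Counts of punctured curves in $\X$ define the canonical scattering diagram, and a mirror family over a completed ring of curve classes.

\medskip
\noindent\textbf{Main theorem.}
The terms \emph{special} and \emph{admissible} are recalled in Section~\ref{s:toric}.

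\begin{theoremA}[{\cite[Theorem A]{Go}}]
Let $\bX\to\mathcal S$ be a special toric degeneration of K3 surfaces with polarization $A$.
\begin{enumerate}
\item There is an admissible resolution $\pi\colon\X\to\bX$ to a minimal log Calabi--Yau degeneration.
\item For every admissible resolution, the basechange of the intrinsic mirror by $h(\beta)=\pi^*A\cdot\beta$ is defined. It is isomorphic to the toric degeneration mirror with initial slab functions $(1+w)^{r_\rho}$.
\end{enumerate}
\end{theoremA}

Our isomorphism also matches the theta functions of the two mirrors.

One convention has to be made explicit. In \cite[\S3.2.6]{Go}, $\bD$ is any consistent diagram with the given initial functions, on the ground that there is only one. This uniqueness holds only after a normalization; see Remark~\ref{r:needed}. In Definition~\ref{d:alg} we use the normalization satisfied by the diagram that is constructed in the proof in \cite{Go}.

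\medskip
\noindent\textbf{Strategy.}
The map $h$ vanishes on the curves contracted by $\pi$. After basechange, the canonical diagram $\D$ can therefore have infinitely many walls at each order in $t$. Goncharov first makes it finite \cite[\S4.4]{Go}. He groups wall types that differ by ``slab twigs'', uses a modified gluing formula for the groups, and runs an induction with four cases, three of them taken from \cite{GHKS}. He then carries consistency over to $\bar B$ and compares the glued schemes.

We leave $\D$ infinite and argue as follows.
\begin{enumerate}
\item One intersection number shows that each \emph{monomial} occurs in $\D$ only finitely often. This is enough to define the basechange.
\item Apart from multiple covers of $(-1)$-curves, the monomial of every wall is a product of monomials arriving at its starting point.
\item It follows that near any point $\D$ and $\bD$ are defined over one complete local ring. There consistency says that a loop acts trivially.
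\item A discrepancy of least order between $\D$ and $\bD$ is then impossible, by the Baker--Campbell--Hausdorff formula.
\end{enumerate}
Finiteness of $\D$ up to equivalence, and the values of most of its order zero walls, are consequences of this argument and need no separate proof. We also avoid the cone theorem, used in \cite[\S3.4]{Go} to extend the mirror, and the descent argument used in \cite[\S4.3]{Go} to construct resolutions.

\medskip
\noindent\textbf{Preliminaries.}
We rely on the foundations of the two constructions \cite{GS1,GHS,GS3,GS4}, on birational invariance \cite{J}, on Gross's gluing formula \cite{G}, and on the multiple cover formula \cite{GPS}. All of these are also inputs to \cite{Go}. From \cite{Go} itself we take only definitions, and we use no result of \cite{GHKS}. We do not treat Theorems B and C of \cite{Go}, which concern universal families and threefolds.

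\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{s:setup} states the definitions and the quoted results. Section~\ref{s:proof} proves Theorem~A. Appendix~\ref{s:app} obtains the normalized diagram $\bD$ from the algorithm of \cite{GS1}.

\medskip
\noindent\textbf{Related work.}
The closest work is \cite{Go}. From it we keep the description of resolutions by convex functions and the plan of comparing the two diagrams, which was proposed in \cite[Remark 2.15]{GS2}. Moving a singular point along its invariant line, and determining walls order by order, go back to \cite{KS}. They are used for similar comparisons of log Calabi--Yau pairs in \cite[\S3]{GHK} and \cite{AG}. Bounding curve classes by a divisor supported on the central fibre follows \cite[Remark 1.22]{GS3} and \cite[\S3.4]{Go}. Lemma~\ref{l:positive} is close to a vanishing lemma of \cite{GHKS} quoted in \cite[\S4.4]{Go}, and the first half of its proof is a logarithmic version of an argument in \cite[\S4]{GPS}. Deducing triviality of a loop from theta functions is an idea of \cite{AG}, also used in \cite{Go}. In dimension three the corresponding identification of slab functions is taken as a hypothesis, for $K_{\mathbb P^2}$, in the recent paper \cite{vGS}.

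\medskip
\noindent\textbf{Conventions.}
The field $\kk$ is algebraically closed of characteristic zero, and $\mathcal S=\Spec\kk[[s]]$. We write $\Lambda_\sigma$ for the tangent lattice of a cell $\sigma$, $T_x\sigma$ for its tangent cone at $x$, and $\mathbf CB$ for the cone over $B$. The divisibility of a lattice vector $u$ is $|u|$.

\section{Setup and preliminaries}\label{s:setup}

\subsection{Toric degenerations and their resolutions}\label{s:toric}

Let $\bX\to\mathcal S$ be a projective toric degeneration of K3 surfaces satisfying the standing hypotheses \cite[Assumption 1.3]{Go}. Its dual intersection complex $(\bar B,\bP)$ is a sphere decomposed into lattice polygons that meet along faces. A vertex $v$, an edge $\rho$ and a polygon $\sigma$ correspond to a toric component $\bar D_v$ of the central fibre, a double curve $\bar X_\rho$ and a point $\bar X_\sigma$. Put $\kappa_\rho=A\cdot\bar X_\rho>0$.

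The degeneration is \emph{special} if it is a divisorial log deformation with smooth generic fibre. We use only the resulting \'etale local models along the double curves. Each is the toric variety of the cone over a lattice polygon. At $\bar X_\sigma$ the polygon is $\sigma$. At the other points of $\bar X_\rho$ the model is $XY=s^l$, where $l$ is the length of $\rho$, except at $r_\rho$ points where it is $XY=s^lW$. In the last case the polygon is the trapezoid with bottom $\rho\times\{0\}$ and top $[0,1]\times\{1\}$. Let $Z$ be the finite set of these exceptional points.

The polygons and the fans of the $\bar D_v$ give $\bar B$ an affine structure. It has one singular point $x_\rho$, placed at an irrational point, on each edge with $r_\rho>0$.

\begin{definition}[{\cite[\S4.3]{Go}}]\label{d:adm}
A log smooth resolution $\pi\colon\X\to\bX$ is \emph{strongly admissible} if the following hold.
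\begin{enumerate}
\item It is an isomorphism away from the double curves. In each local model it is given by an integral subdivision of the polygon, and these induce one subdivision $\sP$ of $\bP$.
\item The $r_\rho$ trapezoids of an edge $\rho$ all receive the same unimodular triangulation.
\item For some integral piecewise affine function $\psi$ on $\sP$, the divisor $D'=\sum\psi(v)D_v$ is $\pi$-ample. Here $D_v$ is the component of $\X_0$ for a vertex $v$ of $\sP$. Moreover $D'$ is effective with simple normal crossings support, and the sum of the remaining components is $\mathbb Q$-Cartier and $\pi$-nef.
\end{enumerate}
A logarithmic modification of such a resolution is \emph{admissible}.
\end{definition}

In (2), exactly one lattice point of $\rho$ is joined to both top vertices. We call it $v_\rho$. A strongly admissible resolution will be called \emph{semistable} if $\sP$ is a unimodular triangulation. A degeneration is \emph{minimal log Calabi--Yau} if $K_\X+(\X_0)_{\mathrm{red}}\equiv0$. Admissible resolutions have this property, since $K_{\bX}\equiv0$, integral subdivisions of the polygons are crepant, and logarithmic modifications are log crepant.

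\subsection{Scattering diagrams}

We recall what we need from \cite{GHS}. We write it over $\kk[t]/(t^k)$; over a ring of curve classes the exponents of $t$ are curve classes.

Consider a surface glued from lattice polygons, with an integral affine structure away from finitely many points and a \emph{kink} $\kappa$ on each edge. A \emph{wall} is a segment of a rational line in a cell $\sigma$, together with a function of monomials $t^dz^m$ with $m\in\Lambda_\sigma$ tangent to the segment. Edges count as walls. For an irrational point $y$, let $f_y$ be the product of the functions of the walls through $y$. Two diagrams are \emph{equivalent} if they have the same functions $f_y$.

Let $n$ be a primitive normal to the wall through $y$. \emph{Transport} across the wall from the side $n>0$ is
\begin{equation}\label{e:transport}
z^m\longmapsto (t^\kappa f_y)^{\langle n,m\rangle}z^m,\qquad \langle n,m\rangle\ge0 .
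\end{equation}
Here $\kappa=0$ off the edges, and $m$ is carried over by the affine structure at $y$. A \emph{broken line} is a path that carries a monomial with exponent $m$ while moving in the direction $-m$. At each wall it replaces the monomial by a term of its transport. A \emph{consistent} diagram has the following two properties.

\begin{itemize}
\item[(S1)] \cite[\S\S2.3, 3.2]{GHS} Let $x$ be a rational point and $p$ an integral tangent vector at $x$. There are functions $\vartheta_{\mathfrak u}$, one for each chamber $\mathfrak u$ around $x$, such that for adjacent chambers transport takes the part of $\vartheta_{\mathfrak u}$ with $\langle n,m\rangle\ge0$ to that of $\vartheta_{\mathfrak u'}$. At a vertex, $\vartheta_{\mathfrak u}$ is the sum of the final monomials of the broken lines in the tangent cone that start with $z^p$ and end at a general point of $\mathfrak u$. Elsewhere it is obtained from $z^p$ by crossing walls.
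\item[(S2)] \cite[\S\S3.5, 4.2, 4.3]{GHS} The associated family is $\Proj$ of a ring with basis $\vartheta_p$, indexed by the integral points of the cone over the surface. The coefficient of $\vartheta_{p_3}$ in $\vartheta_{p_1}\vartheta_{p_2}$ is the weighted count of pairs of broken lines in the cone that start with $z^{p_1},z^{p_2}$, end at a general point near the ray through $p_3$, and have final exponents adding to $p_3$. On the cone, $f_y$ is replaced by a root whose order depends only on the line containing the wall.
\end{itemize}

Let $\nu$ be tangent to an edge and $r\in\ZZ$. Along a segment of that edge, make the two changes
\begin{equation}\label{e:shear}
\text{compose the gluing with } m\mapsto m-r\langle n,m\rangle\nu,
\qquad f_y\mapsto z^{r\nu}f_y .
\end{equation}
They cancel in \eqref{e:transport}. So they change neither the broken lines nor anything in (S1) and (S2).

\subsection{The toric degeneration mirror}

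\begin{definition}\label{d:alg}
The \emph{algorithmic diagram} $\bD$ is a diagram on $(\bar B,\bP)$ with kinks $\kappa_\rho$, consistent modulo every power of $t$, that consists of:
\begin{enumerate}
\item the initial function $(1+z^m)^{r_\rho}$ on each half of $\rho\setminus\{x_\rho\}$, where $m$ is primitive and points towards $x_\rho$;
\item walls with rational endpoints and functions $\exp(c\,t^dz^m)$, where $c\in\kk$, $d\ge1$ and $m\ne0$, finitely many for each $d$.
\end{enumerate}
Its family over $\kk[[t]]$ is the \emph{toric degeneration mirror}.
\end{definition}

It is part of the definition of a wall in \cite{GS1,GHS} that the monomials in (2) have non-negative order on every polygon that the wall touches; orders are recalled in Construction~\ref{c:local}. Existence of $\bD$ is explained in Appendix~\ref{s:app}. Its uniqueness up to equivalence will follow from Theorem~\ref{t:equiv}.

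\subsection{The intrinsic mirror}

Let $\X$ be an admissible resolution, projective over $\mathcal S$, with dual intersection complex $B$. Let $P$ be a base monoid for the construction of \cite{GS3} on which $h\ge0$. It is finitely generated and contains the effective curve classes. The intrinsic mirror is $\Proj$ of the ring with basis $\vartheta_p$, $p\in\mathbf CB(\ZZ)$, and product
\[
\vartheta_{p_1}\vartheta_{p_2}=\sum_{p_3}\sum_\beta N^\beta_{p_1p_2p_3}t^\beta\vartheta_{p_3}.
\]
The sum over $p_3$ is finite because the ring is graded. Theorem~A refers to the extension of this family over the completion of $\kk[P]$ at the ideal $J=\{h>0\}$.

\begin{itemize}
\item[(I1)] \cite[Proposition 1.13]{GS3} Let $D'$ be the divisor of a piecewise linear function $\psi$. For a punctured map of class $\beta$, the number $D'\cdot\beta$ is the sum of the slopes of $\psi$ along the contact orders. In particular, if $N^\beta_{p_1p_2p_3}\neq0$, then $\beta$ is effective and $D'\cdot\beta=\psi(p_1)+\psi(p_2)-\psi(p_3)$.
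\item[(I2)] \cite[Corollary 1.4]{J} Under a logarithmic modification, only finitely many classes $\tilde\beta$ over a given $\beta$ have $N^{\tilde\beta}_{p_1p_2p_3}\ne0$. These numbers add up to $N^\beta_{p_1p_2p_3}$.
\end{itemize}

Now let $\X$ be semistable. Each $D_v$, with its double curves as boundary, is a Looijenga pair. The affine structure of $B$ is fixed by the following rule. If $\nu_-,\nu,\nu_+$ are the primitive directions of consecutive edges at $v$, and $X_e$ is the double curve of the middle edge $e$, then across $e$
\begin{equation}\label{e:affine}
\nu_-+\nu_+=-(X_e^2)_{D_v}\,\nu .
\end{equation}
The kink of $e$ is the class $[X_e]$. By \eqref{e:affine}, the slope of $\psi$ changes by $D'\cdot X_e$ across $e$.

A \emph{decorated wall type} $\btau$ is a rigid tropical tree in $B$ with one leg and with a curve class at each vertex. We record each class in the stratum to which its vertex maps. The vertex carrying the leg is the \emph{root}. Let $x$ be its image, $u\ne0$ the slope of the leg, and $\beta$ the total class. Punctured curves of type $\btau$ define a number $c_\btau\in\mathbb Q$, written $k_\tau W_\btau$ in \cite{GS4,G}.

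\begin{itemize}
\item[(I3)] \cite[\S3.2, Theorems 5.2 and 6.1]{GS4} If $c_\btau\ne0$, then $\beta$ is effective and non-zero, and each $\beta$ arises from finitely many such $\btau$. Each gives a wall that starts at $x$ and runs in the direction $u$ across one cell of $\sP$. Its function is $\exp(\iota\,c_\btau t^\beta z^{-u})$, where $\iota$ is a positive integer, equal to $1$ if $x$ is a lattice point. These walls form the \emph{canonical diagram}. Modulo any ideal of $P$ with finite complement it is consistent, and its ring in (S2) is the intrinsic mirror ring, with the same basis.
\end{itemize}

Let $(Y,\partial Y)$ be a Looijenga pair and $\gamma$ a curve class. Let $u_0,\dots,u_q$ be non-zero integral points on rays of its tropicalization. Consider genus zero stable log maps of class $\gamma$ with marked points $\xi_0,\dots,\xi_q$ of these contact orders. Let $N_\gamma$ be their virtual number when each of $\xi_1,\dots,\xi_q$ is required to map to a given point of its boundary component. It is invariant under deformations of the pair \cite[Appendix A]{MR}.

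\begin{itemize}
\item[(I4)] \cite[Lemma 8.12, Theorem 8.15]{G} Cutting the edges at the root of $\btau$ leaves decorated wall types $\btau_1,\dots,\btau_q$, and $c_\btau$ is a rational multiple of $\prod c_{\btau_i}$. If $x$ is a vertex of $\sP$, then
\[
c_\btau=\frac{|u|\,N_\gamma}{|\Aut(\btau_1,\dots,\btau_q)|}\prod_{i=1}^qc_{\btau_i}.
\]
Here $u_0=u$, and $u_1,\dots,u_q$ are the slopes of the cut edges, pointing away from $x$. The surface $Y$ is a corner blowup of $D_x$ for which all $u_i$ lie on rays, and $\gamma$ is the lift of the class of the root that is compatible with these contact orders.
\item[(I5)] \cite[Proposition 5.2]{GPS}, \cite{AMW} If $E\not\subseteq\partial Y$ is a $(-1)$-curve and $q=0$, then $N_{bE}=(-1)^{b-1}/b^2$.
\end{itemize}

\section{Proof of Theorem A}\label{s:proof}

\subsection{Existence of admissible resolutions}

\begin{lemma}\label{l:heights}
For any decomposition of $\bar B$ into lattice polygons, there is an injective function $\psi\colon\bar B(\ZZ)\to\ZZ_{>0}$ whose lower convex hull induces a unimodular triangulation of each polygon.
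\end{lemma}

\begin{proof}
On an edge $[0,l]$ put $\psi(i)=i(i-l)$. On the interior lattice points of a polygon take a positive definite quadratic function minus a large constant. Then every lattice point gives a vertex of the lower hull. A small generic rational perturbation preserves this, makes the values distinct, and makes all faces triangles. These triangles contain no further lattice points, so they are unimodular. Finally clear denominators and add a constant.
\end{proof}

\begin{proposition}\label{p:exist}
The degeneration $\bX$ has a semistable resolution.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:heights} to $\bP$, obtaining $\psi$ and a triangulation $\sP$. The open subset $j\colon\bX\setminus Z\hookrightarrow\bX$ is toroidal, so $\sP$ defines a toroidal resolution $\pi^\circ$ of it. The divisor $D'=\sum\psi(v)D_v$ is $\pi^\circ$-ample. Put
\[
\X=\Proj_{\bX}\ \bigoplus_{n\ge0}j_*\pi^\circ_*\mathcal O(nD').
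\]
Over $\bX\setminus Z$ this is $\pi^\circ$. The formula commutes with flat basechange, so over a point of $Z$ we may compute in the model $XY=s^lW$.

Extend $\psi|_\rho$ by zero to the top vertices of the trapezoid. The lower hull gives a unimodular triangulation in which $v_\rho$ is the unique minimum of $\psi|_\rho$. Let $\tilde\pi$ be the corresponding toric resolution, on which $D'$ is relatively ample. Away from the origin $\tilde\pi$ agrees with $\pi^\circ$. Its fibre over the origin is a curve, and so has codimension two. The algebra above is therefore $\bigoplus\tilde\pi_*\mathcal O(nD')$, whose $\Proj$ is $\tilde\pi$.

This proves (1) and (2) of Definition~\ref{d:adm}. The central fibre is a reduced simple normal crossings divisor, and (3) holds because $\psi>0$.
\end{proof}

\subsection{The basechange of the intrinsic mirror}

We call $h(\beta)$ the \emph{degree} of $\beta$. For a strongly admissible resolution, fix an integer $L\gg0$, so that
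\[
H=L\,\pi^*A+D'
\]
is ample over $\mathcal S$.

\begin{proposition}\label{p:basechange}
Let $\X$ be an admissible resolution. For given $p_1,p_2,p_3$, only finitely many classes $\beta$ of each degree have $N^\beta_{p_1p_2p_3}\neq0$. Hence the intrinsic mirror extends over the $J$-adic completion of $\kk[P]$. Its basechange by $h$ is $\Proj R(\X)$, where $R(\X)$ has structure constants $\sum_\beta N^\beta_{p_1p_2p_3}t^{h(\beta)}$. Moreover $R(\X)=R(\X')$ for some semistable resolution $\X'$.
\end{proposition}

\begin{proof}
Suppose first that $\X$ is strongly admissible. By (I1), the degree and the $p_i$ determine $H\cdot\beta$, which leaves finitely many effective classes. For a logarithmic modification of $\X$, the same argument leaves finitely many images in $\X$, and (I2) gives finiteness and equality of the rings $R$. The extension exists because $h$ is bounded on $P\setminus J^k$.

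For the last claim we may assume that $\X$ is strongly admissible. Lemma~\ref{l:heights}, applied to $\sP$, gives a function $\psi_1$ and a logarithmic modification $\X'\to\X$. Then $\X'$ is semistable, with the function $\psi_1+M\psi$ for $M\gg0$.
\end{proof}

From now on $\X$ is semistable, and ``polygon'' means a maximal cell of $\bP$.

\subsection{Two diagrams on one affine manifold}

For an edge $\rho$ with $r_\rho>0$, let $e_\rho$ be the edge of $\sP$ that leaves $v_\rho$ in the direction of $x_\rho$, and let $\nu_\rho$ be its primitive direction. Over each point of $Z\cap\bar X_\rho$, the triangulated trapezoid exhibits a $(-1)$-curve $E_{\rho,i}\subseteq D_{v_\rho}$, $1\le i\le r_\rho$. It meets the boundary transversally in one point, which lies on $X_{e_\rho}$. Since $D'$ is relatively ample in this model,
\begin{equation}\label{e:monotone}
\psi \text{ increases strictly along $\rho$ as one moves away from } v_\rho .
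\end{equation}

\begin{lemma}\label{l:affine}
Contracting the curves $E_{\rho,i}$ contained in $D_v$ gives a toric pair, which we call the toric model of $D_v$. The affine structure of $B$ is non-singular away from the points $v_\rho$. It becomes that of $\bar B$ when the gluing is changed as in \eqref{e:shear}, with $r=r_\rho$ and $\nu=\nu_\rho$, between $v_\rho$ and $x_\rho$.
\end{lemma}

\begin{proof}
We read off $D_v$ from the local models. If $v$ is interior to a polygon, $D_v$ is toric. If $v$ is a vertex of $\bP$, the contraction is a toric blowup of $\bar D_v$. If $v$ is interior to an edge $\rho$, the contraction is ruled over $\bar X_\rho$. Its boundary consists of two sections and the fibres over the two ends, and all other fibres are smooth. So it is toric.

The contraction raises the self-intersection of $X_{e_\rho}$ by $r_\rho$. By \eqref{e:affine} this is exactly the stated change of gluing. After the change, the structure near each vertex of $\sP$ is the fan of its toric model. It is therefore singular only at the $x_\rho$. It restricts to the given structure on each polygon, and to the fan of $\bar D_v$ at each vertex $v$ of $\bP$. This is the structure of $\bar B$.
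\end{proof}

\begin{construction}\label{c:diagrams}
Use \eqref{e:shear} backwards to move $\bD$ to $B$. Its walls of positive degree do not change. Its initial function on each component of $\rho\setminus\{v_\rho\}$ becomes $(1+z^m)^{r_\rho}$, with $m$ pointing towards $v_\rho$. Expanding the logarithm, we regard this as infinitely many walls of the form $\exp(c\,z^{bm})$.

Let $\D$ be the canonical diagram with $t^\beta$ replaced by $t^{h(\beta)}$. Its kinks are $\kappa_\rho$ along each $\rho$ and zero inside the polygons, as for $\bD$. By (I1), a wall of $\D$ with class $\beta$ and monomial $t^dz^m$ satisfies
\begin{equation}\label{e:weight}
Ld-d\psi(m)=H\cdot\beta>0 .
\end{equation}
So in each of $\D$ and $\bD$, \emph{every monomial occurs on only finitely many walls}.

More generally, $D'\cdot\beta+d\psi(m)$ is the same for $t^\beta z^m$ and for all terms of its transport in the canonical diagram. So after basechange, the coefficient of a given monomial in $f_y$, in (S1) or in (S2) involves classes with a single value of $H\cdot\beta$. It is a finite sum, and is computed by any sufficiently deep finite truncation of the canonical diagram.
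\end{construction}

\begin{construction}\label{c:local}
Let $x$ be a rational point. Let $\Lambda_x$ be its tangent lattice in $\bar B$ if $x$ is one of the $v_\rho$, and in $B$ otherwise. At a vertex of $\sP$ this is the lattice of the toric model.

Let $\varphi_x$ be a convex piecewise linear function on $\Lambda_x$ with kinks $\kappa_\rho$. At a vertex of $\bP$ it is the support function of $A|_{\bar D_x}$, inside an edge it is $\kappa_\rho\max(0,n)$, and inside a polygon it is $0$. Its domains of linearity are the cones $T_x\sigma$; write $\varphi_\sigma$ for the linear pieces. At a vertex of $\sP$, the divisor $\pi^*A|_{D_x}$ is pulled back from the divisor of $\varphi_x$ on the toric model.

Identify a monomial $t^dz^m$ on a polygon $\sigma\ni x$ with $z^\mu$, where
\[
\mu=(m,\,d+\varphi_\sigma(m))\in\Lambda_x\oplus\ZZ .
\]
This absorbs the factor $t^\kappa$ in \eqref{e:transport}. The \emph{orders} of $\mu=(m,a)$ are the numbers $\ord_\sigma\mu=a-\varphi_\sigma(m)$. By strict convexity:
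\begin{itemize}
\item[(O1)] $\ord_\sigma\mu$ is smallest exactly when $m\in T_x\sigma$, and largest exactly when $-m\in T_x\sigma$.
\item[(O2)] If $x$ lies on an edge of $\bP$, $m\neq0$, and all orders of $\mu$ are equal, then $x$ is interior to the edge and $m$ is tangent to it.
\end{itemize}
A wall with exponent $m$ is \emph{incoming} at $x$ if it contains $x+\varepsilon m$ for small $\varepsilon>0$, and \emph{outgoing} if it contains $x-\varepsilon m$. It may be both. By (O1), the exponent of an incoming wall has all orders non-negative. When $x=v_\rho$, the same holds for $\omega_\rho=(\nu_\rho,\varphi_x(\nu_\rho))$.
\end{construction}

\subsection{The walls of the canonical diagram}

The next lemma is the only place where we examine curves.

\begin{lemma}\label{l:positive}
Let $Y$ be the blowup of a smooth projective toric surface $\bar Y$ at distinct smooth points of its boundary, with exceptional curves $E_i$. Suppose that $N_\gamma\ne0$ and $\gamma\cdot E_1<0$. Then $q=0$ and $\gamma$ is a multiple of $E_1$.
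\end{lemma}

\begin{proof}
An orientation of the lattice identifies each one-dimensional torus orbit with $\kk^\times$. Suppose a curve in $\bar Y$ avoids the fixed points. Then the product of the coordinates of its boundary points, with multiplicity, is $\pm1$. Indeed, along each edge of the Newton polygon the product of the roots is, up to sign, the ratio of the two vertex coefficients.

By deformation invariance we may take the centres of the blowup and the prescribed points $y_1,\dots,y_q$ to have distinct integer coordinates $\ge2$. Since $N_\gamma\ne0$, there is a stable log map $f\colon C\to Y$ with $f(\xi_i)=y_i$ for $i\ge1$. Put $y_0=f(\xi_0)$. We claim that
\begin{equation}\label{e:boundary}
f(C)\cap\partial Y=\{y_0,\dots,y_q\}.
\end{equation}

Consider a general tropical map associated to $f$. Its domain is a tree, which we root at the leg of $\xi_0$, and it is balanced away from the origin. Call an edge or leg \emph{radial} if it maps into a ray from the origin. The legs of $\xi_1,\dots,\xi_q$ are radial, as $y_1,\dots,y_q$ are not corners. Suppose that all edges and legs at a vertex are radial except possibly the one towards the root. Then that one is radial too: this is clear if the vertex maps to the origin, and follows from balancing otherwise. By induction, all edges and legs are radial.

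Remove the preimage of the origin from the tree. Each remaining component maps into one ray. It meets a leg, since otherwise the distance from the origin would have a maximum on it, contradicting balancing. So the tropical curve lies in the rays through the $u_i$, and $f(C)$ contains no corner. Hence every connected component of $f^{-1}(\partial Y)$ is contracted. These components correspond to the components of the tree just considered, so each contains a marked point. This proves \eqref{e:boundary}.

Since $\gamma\cdot E_1<0$, we have $E_1\subseteq f(C)$, and so $y_0=E_1\cap\partial Y$. A component of $f(C)$ other than the $E_i$ would give a curve in $\bar Y$ meeting the boundary only at the centres and at $y_1,\dots,y_q$. This contradicts the first paragraph. As $f(C)$ is connected, it equals $E_1$. None of $y_1,\dots,y_q$ lies on $E_1$, so $q=0$.
\end{proof}

\begin{proposition}\label{p:walls}
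Consider a wall of $\D$ that starts at $x$ and has exponent $\mu\in\Lambda_x\oplus\ZZ$. One of the following holds.
\begin{enumerate}
\item We have $x=v_\rho$, and the wall comes from multiple covers of some $E_{\rho,i}$. For each $\rho$, these walls together are equivalent to $(e_\rho,(1+z^{-\nu_\rho})^{r_\rho})$.
\item The element $\mu$ is a sum of exponents of walls of $\D$ incoming at $x$, whose types have fewer vertices, and of elements $\omega_\rho$ with $v_\rho=x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cut the wall type at its root. By (I4), each $c_{\btau_i}$ is non-zero. So $\btau_i$ gives a wall incoming at $x$, with exponent $\mu_i=(u_i,d_i+\varphi_x(u_i))$, where $d_i$ is its degree. Let $d_0$ be the degree of the class of the root. The wall under consideration has
\[
\mu=\Bigl(-u_0,\ \sum_{i=0}^qd_i-\varphi_x(u_0)\Bigr).
\]
Outside case (1), we will find integers $a_\rho\ge0$, for the $\rho$ with $v_\rho=x$, such that
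\begin{equation}\label{e:balance}
\sum_{i=0}^qu_i+\sum a_\rho\nu_\rho=0,\qquad
d_0=\sum_{i=0}^q\varphi_x(u_i)+\sum a_\rho\varphi_x(\nu_\rho).
\end{equation}
These equations say that $\mu=\sum_{i\ge1}\mu_i+\sum a_\rho\omega_\rho$, which is (2).

If $x$ is not a vertex of $\sP$, there are no $a_\rho$, and \eqref{e:balance} follows from the balancing condition \cite[Corollary 2.2]{G}. That condition gives $\sum u_i=0$. It also shows that the class of the root is zero inside a triangle, and is $\sum_i\max(0,\langle n,u_i\rangle)\,[X_e]$ inside an edge $e$.

If $x$ is a vertex, then $N_\gamma\neq0$ by (I4). By Lemma~\ref{l:affine}, contracting the $E_{\rho,i}$ in $Y$ gives a toric surface $\bar Y$, so Lemma~\ref{l:positive} applies. If some $\gamma\cdot E_{\rho,i}$ is negative, then $q=0$ and $\gamma=bE_{\rho,i}$. By (I4) and (I5), these types contribute
\[
\prod_{i=1}^{r_\rho}\prod_{b\ge1}\exp\Bigl(\frac{(-1)^{b-1}}{b}z^{-b\nu_\rho}\Bigr)=(1+z^{-\nu_\rho})^{r_\rho}
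\]
on $e_\rho$, which is (1). Otherwise put $a_\rho=\sum_i\gamma\cdot E_{\rho,i}\ge0$. Let $b_\nu$ be the intersection number of the image of $\gamma$ in $\bar Y$ with the boundary divisor of a primitive vector $\nu$. It is the sum of the $|u_i|$ over the $u_i$ on the ray of $\nu$, plus $a_\rho$ if $\nu=\nu_\rho$. On a toric surface $\sum b_\nu\nu=0$, and the degree is $\sum b_\nu\varphi_x(\nu)$. This is \eqref{e:balance}.
\end{proof}

\begin{corollary}\label{c:zero}
Every wall of $\D$ of degree zero lies in an edge of $\bP$.
\end{corollary}

\begin{proof}
Induct on the number of vertices of the type. Case (1) is clear. In case (2), the largest order of $\mu$ is zero by (O1). The summands have non-negative orders, so all orders of $\mu$ and of its summands vanish. By induction $x$ lies on an edge of $\bP$, and (O2) finishes the proof.
\end{proof}

\subsection{Relating the two diagrams}

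Fix a rational point $x$. The walls through $x$ give diagrams of rays $\D_x$ and $\bD_x$ in the plane $\Lambda_x\otimes\RR$. If $x=v_\rho$, we pass from $B$ to this plane by \eqref{e:shear}. In \emph{both} diagrams this replaces the outgoing factor $(1+z^{-\omega_\rho})^{r_\rho}$ on the ray of $\nu_\rho$ by the incoming factor $(1+z^{\omega_\rho})^{r_\rho}$.

Let $G$ consist of the $\omega_\rho$ with $v_\rho=x$, the exponents of the incoming walls of $\D$, and those of the incoming walls of $\bD$ of degree zero. Let $G'$ consist of the exponents of the walls of $\bD$ of positive degree through $x$. Let $M_x$ be the monoid generated by $G\cup G'$. All its elements have non-negative orders. By Proposition~\ref{p:walls}, it contains every exponent occurring in $\D_x$ or $\bD_x$.

\begin{lemma}\label{l:finite}
Each element of $M_x$ is a sum of elements of $G\cup G'$ in only finitely many ways.
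\end{lemma}

\begin{proof}
Let $\psi_x(m)$ be the derivative of $\psi$ at $x$ in the direction $m$. We first find a linear function $\lambda$ on $\Lambda_x\otimes\RR$ with
\[
\lambda\le L\varphi_x+\psi_x,\qquad\text{and}\qquad \lambda(\nu_\rho)<L\varphi_x(\nu_\rho)\ \text{ whenever } v_\rho=x .
\]
If $x$ is not one of the $v_\rho$, then $L\varphi_x+\psi_x$ is convex, because its kinks are $H\cdot X_e>0$. Take a supporting linear function.

Suppose $x=v_\rho$. Subtracting a real linear function from $\varphi_x$, we may assume that $\varphi_x\ge0$. We may also assume that it vanishes only at the origin if $x$ is a vertex of $\bP$, and only along $\rho$ otherwise. By \eqref{e:monotone}, $L\varphi_x+\psi_x$ is then positive away from the origin for $L\gg0$. There are finitely many such $x$, so one $L$ serves for all. Take $\lambda=0$ at a vertex of $\bP$. Otherwise take any small $\lambda$ with $\lambda(\nu_\rho)<0$.

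Put $\ell(m,a)=La-\lambda(m)$. Then $\ell(\omega_\rho)>0$, and on the exponent of an incoming wall $t^dz^m$ we have $\ell\ge Ld-\psi_x(m)$. By \eqref{e:weight} and \eqref{e:monotone}, $\ell$ is positive on $G$, and is below any given bound on only finitely many elements of $G$. The linear function $\sum_{\sigma\ni x}\ord_\sigma$ has the same two properties on $G'$, and is non-negative on $G$.

In a decomposition of a given element, the second function leaves finitely many choices for the summands from $G'$. Then $\ell$ leaves finitely many choices for the rest.
\end{proof}

By the lemma, all formal sums $\sum_{\mu\in M_x}c_\mu z^\mu$ form a complete local ring $\kk[[M_x]]$, with maximal ideal $\mathfrak m$. It is the limit of the rings $\kk[M_x]/I$ over the monomial ideals $I$ with finite complement. A ray of $\D_x$ or $\bD_x$ with function $f\in1+\mathfrak m$ acts on each module $z^{\mu_0}\kk[[M_x]]$ by
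\[
z^\mu\mapsto f^{\langle n,m\rangle}z^\mu,\qquad\mu=(m,a).
\]
This operator is $\exp(\log f\cdot\partial_n)$, where $\partial_nz^\mu=\langle n,m\rangle z^\mu$. Modulo $I$ only finitely many rays act non-trivially, so the composition $\theta$ along a loop around the origin is defined.

\begin{lemma}\label{l:loop}
For both $\D_x$ and $\bD_x$ we have $\theta=\mathrm{id}$.
\end{lemma}

\begin{proof}
Work modulo $I$. Take $p\in\Lambda_x$ and put $\tilde p=(p,\varphi_x(p))$. Apply (S1) to a truncation deep enough to compute the coefficients of the finitely many exponents in $M_x\setminus I$ and $\tilde p+(M_x\setminus I)$. Since \eqref{e:shear} preserves transport, we may compute the functions $\vartheta_{\mathfrak u}$ in the plane $\Lambda_x\otimes\RR$. There all wall functions lie in $1+\mathfrak m$, and a general point is the end of exactly one unbent line with exponent $p$. Hence $\vartheta_{\mathfrak u}\in z^{\tilde p}(1+\mathfrak m)$.

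Applying (S1) in both directions across a ray shows that the operator of the ray takes $\vartheta_{\mathfrak u}$ to $\vartheta_{\mathfrak u'}$. So $\theta$ fixes $\vartheta_{\mathfrak u}$. Suppose that $\theta\ne\mathrm{id}$, and let $z^\mu\partial_n$ be a non-zero term of $\log\theta$ with $\mu$ minimal for divisibility in $M_x$. The coefficient of $z^{\tilde p+\mu}$ in $\theta(\vartheta_{\mathfrak u})-\vartheta_{\mathfrak u}$ is $\langle n,p\rangle$. This is non-zero for some $p$, a contradiction.
\end{proof}

\begin{theorem}\label{t:equiv}
The diagrams $\D$ and $\bD$ on $B$ are equivalent.
\end{theorem}

\begin{proof}
Suppose not. Let $k\ge0$ be the least degree of a monomial whose coefficient in some $\log f_y$ is different for the two diagrams.

For a rational point $x$ and $\mu=(m,a)$ with $m\ne0$, let $\din(\mu)$ be the difference between $\D_x$ and $\bD_x$ in the coefficient of $z^\mu$ in $\log f$ on the ray $\RR_{\ge0}m$. Define $\dout(\mu)$ in the same way using the opposite ray. The change made at the points $v_\rho$ is the same for both diagrams, so it does not affect these differences.

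\textbf{Step 1.} \emph{There are $x$ and $\mu\in M_x$, with all orders of $\mu$ at most $k$, such that $\dout(\mu)\ne\din(\mu)$.}

Choose a monomial $t^kz^m$ on a polygon $\sigma$ whose coefficients differ. It occurs on finitely many walls. So the closure of the locus in $\sigma$ where they differ is a finite union of segments parallel to $m$. Let $x$ be the end, in the direction $m$, of a maximal such segment, and let $\mu$ be the exponent of $t^kz^m$ at $x$. Then $\dout(\mu)\ne0$, and the largest order of $\mu$ is $k$ by (O1).

If $m\in T_x\sigma$, then $\din(\mu)=0$ by maximality of the segment. Otherwise the ray $\RR_{\ge0}m$ lies in a polygon on which $\mu$ has order less than $k$, by (O1). Then $\din(\mu)=0$ by the choice of $k$.

\textbf{Step 2.} Keep $x$, and take $\mu$ minimal for divisibility in $M_x$ among the elements with the properties in Step~1. We have
\[
[z^{\mu_1}\partial_{n_1},z^{\mu_2}\partial_{n_2}]
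=z^{\mu_1+\mu_2}\,\partial_{\langle n_1,m_2\rangle n_2-\langle n_2,m_1\rangle n_1},
\]
which vanishes for two wall terms with $m_1$ and $m_2$ parallel. Expand $\log\theta=0$ for each diagram by the Baker--Campbell--Hausdorff formula, take the coefficients of $z^\mu$, and subtract. The loop crosses opposite rays in opposite directions, so the linear terms contribute $\pm(\dout(\mu)-\din(\mu))\partial_n\ne0$. Some commutator term must therefore differ between the two diagrams. This gives a decomposition
\[
\mu=\mu_1+\dots+\mu_b,\qquad b\ge2,
\]
into exponents $\mu_i=(m_i,a_i)$ of rays, such that the $m_i$ are \emph{not all parallel}, and $\din(\mu_1)$ or $\dout(\mu_1)$ is non-zero.

The orders of $\mu_1$ are at most $k$. By minimality of $\mu$, we get $\din(\mu_1)=\dout(\mu_1)\ne0$. By (O1) and the choice of $k$, the smallest order of $\mu_1$ is then at least $k$. So all orders of $\mu_1$ equal $k$, and all orders of $\mu_2,\dots,\mu_b$ are zero. In particular a wall of degree zero contains $x$. By Corollary~\ref{c:zero} and Definition~\ref{d:alg}, $x$ lies on an edge of $\bP$. Now (O2) shows that all the $m_i$ are tangent to this edge. So they are parallel, a contradiction.
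\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem A]
Part (1) is Proposition~\ref{p:exist}. For (2), Proposition~\ref{p:basechange} shows that the basechange is defined and lets us assume that $\X$ is semistable.

Fix $p_1,p_2,p_3$ and $d$. By (I3) and Construction~\ref{c:diagrams}, the coefficient of $t^d\vartheta_{p_3}$ in the product $\vartheta_{p_1}\vartheta_{p_2}$ in $R(\X)$ is the count in (S2) for $\D$. For the toric degeneration mirror it is the same count for $\bD$, which is unchanged when $\bD$ is moved to $B$. Each count involves a finite truncation, so one very general endpoint close to the ray through $p_3$ serves for both. The counts depend only on the transport \eqref{e:transport}, and so they agree by Theorem~\ref{t:equiv}.

Thus $\vartheta_p\mapsto\vartheta_p$ is an isomorphism of graded $\kk[[t]]$-algebras. Taking $\Proj$ proves the theorem.
\end{proof}

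\appendix

\section{The normalization of the algorithmic diagram}\label{s:app}

This appendix concerns only the definition of the toric degeneration mirror. It does not involve a resolution.

Let $a$ denote variables $a_{\rho,j}$ with $0<j<r_\rho$. The algorithm of \cite{GS1} can be run over $\kk[a]$ with the initial functions
\[
g_\rho=1+a_{\rho,1}w+\dots+a_{\rho,r_\rho-1}w^{r_\rho-1}+w^{r_\rho},
\]
and $g_\rho=1$ if $r_\rho=0$; see \cite[Theorem 5.2]{GS1} and \cite[Appendices A.1 and A.4]{GHS}. We work in the chart at one end of $\rho$, with $w$ pointing into $\rho$. The output is finite and consistent modulo each power of $t$. Its walls off the edges have functions $1+c\,t^dz^m$ with $d\ge1$ and $m\ne0$. Its functions $f_y\in\kk[a][w^{\pm1}][[t]]$ on $\rho$ satisfy the condition of \cite[Definition 3.27]{GS1}:
\begin{itemize}
\item[(N)] Neither $\log f_y$, expanded in $w$, nor $\log(w^{-r_\rho}f_y)$, expanded in $w^{-1}$, has a term independent of $w$.
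\end{itemize}

\begin{proposition}\label{p:alg}
If all $r_\rho\le1$, the output of the algorithm satisfies Definition~\ref{d:alg}. In general it does so after a unique substitution $a_{\rho,j}=\binom{r_\rho}{j}+O(t)$.
\end{proposition}

\begin{proof}
Write $r=r_\rho$. The elements $1,w,\dots,w^r$ and $g_\rho w^j$ for $j\ne0$ form a basis of $\kk[a][w^{\pm1}]$. So, order by order in $t$, there is a unique factorization
\[
f_y=g_y\cdot\exp\Bigl(\sum_{d\ge1,\ j\ne0}c_{dj}t^dw^j\Bigr),\qquad g_y=b_0+\dots+b_rw^r\equiv g_\rho \pmod t,
\]
with finitely many $j$ for each $d$. Condition (N) says that $b_0=b_r=1$. At the end of $\rho$, both $w$ and the monomials of $f_y$ have non-negative orders, hence so do those in the exponential. It remains to arrange that $g_y=(1+w)^r$ for all $y$. For $r\le1$ this is automatic.

Choose one irrational point $y_\rho$ on each edge. The coefficients of $g_{y_\rho}$ satisfy $b_j\equiv a_{\rho,j}$ modulo $t$. So the equations $b_j=\binom rj$, taken over all edges, have a unique solution $a(t)$ in $\kk[[t]]$. Substituting it preserves consistency.

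By consistency in codimension one, the rings
\[
\kk[w^{\pm1},Z_+,Z_-][[t]]/(Z_+Z_--t^{\kappa_\rho}f_y)
\]
for different $y\in\rho$ are isomorphic: they describe the same chart of the family. The generic fibre of this chart has an $A_{n-1}$ singularity for each $n$-fold root of $g_y$, and no other singularities. Hence for $r\ge2$ every $g_y$ has an $r$-fold root. Since $b_0=b_r=1$ and $g_y\equiv(1+w)^r$ modulo $t$, we get $g_y=(1+w)^r$.
\end{proof}

\begin{remark}\label{r:needed}
Consistency and the initial functions alone do not determine the diagram. For example, replace $t$ by $t(1+t)$ in all wall functions, and multiply the function on each $\rho$ by $(1+t)^{\kappa_\rho}$. The result is consistent and has the same initial functions; it is excluded by (N). When some $r_\rho\ge2$, even (N) is not enough. Other series $a(t)$ with the same constant terms separate the roots of $g_y$, and so smooth the $A_{r_\rho-1}$ singularity of the generic fibre. Definition~\ref{d:alg} excludes both changes, and Theorem~\ref{t:equiv} shows that no other freedom remains.
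\end{remark}

\begin{thebibliography}{GHKS}

\bibitem[AMW]{AMW} D.~Abramovich, S.~Marcus and J.~Wise, \emph{Comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier \textbf{64} (2014).

\bibitem[AG]{AG} H.~Arg\"uz and M.~Gross, \emph{The higher-dimensional tropical vertex}, Geom. Topol. \textbf{26} (2022).

\bibitem[vGS]{vGS} M.~van Garrel and B.~Siebert, \emph{From wall structures to closed mirror symmetry. The case of $K_{\mathbb P^2}$}, arXiv:2610.04252.

\bibitem[Go]{Go} E.~Goncharov, \emph{Mirrors to toric degenerations via intrinsic mirror symmetry}, arXiv:2608.07381.

\bibitem[G]{G} M.~Gross, \emph{Remarks on gluing punctured logarithmic maps}, arXiv:2306.02661.

\bibitem[GHK]{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES \textbf{122} (2015).

\bibitem[GHKS]{GHKS} M.~Gross, P.~Hacking, S.~Keel and B.~Siebert, manuscript on mirror symmetry for K3 surfaces, cited here through the account in \cite{Go}.

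\bibitem[GHS]{GHS} M.~Gross, P.~Hacking and B.~Siebert, \emph{Theta functions on varieties with effective anti-canonical class}, Mem. Amer. Math. Soc. \textbf{278} (2022); arXiv:1601.07081.

\bibitem[GPS]{GPS} M.~Gross, R.~Pandharipande and B.~Siebert, \emph{The tropical vertex}, Duke Math. J. \textbf{153} (2010).

\bibitem[GS1]{GS1} M.~Gross and B.~Siebert, \emph{From real affine geometry to complex geometry}, Ann. of Math. \textbf{174} (2011); arXiv:math/0703822.

\bibitem[GS2]{GS2} M.~Gross and B.~Siebert, \emph{Intrinsic mirror symmetry and punctured Gromov--Witten invariants}, arXiv:1609.00624.

\bibitem[GS3]{GS3} M.~Gross and B.~Siebert, \emph{Intrinsic mirror symmetry}, arXiv:1909.07649.

\bibitem[GS4]{GS4} M.~Gross and B.~Siebert, \emph{The canonical wall structure and intrinsic mirror symmetry}, Invent. Math. \textbf{229} (2022); arXiv:2105.02502.

\bibitem[J]{J} S.~Johnston, \emph{Birational invariance in punctured log Gromov--Witten theory}, arXiv:2210.06079.

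\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in The unity of mathematics, Progr. Math. \textbf{244}, Birkh\"auser, 2006.

\bibitem[MR]{MR} T.~Mandel and H.~Ruddat, \emph{Descendant log Gromov--Witten invariants for toric varieties and tropical curves}, Trans. Amer. Math. Soc. \textbf{373} (2020).

\end{thebibliography}

\end{document}
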